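# Asymptotically Exact Limit on the Oscillation Efficiency of Markov Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillation efficiency of a Markov network measures how far the peak of a power spectrum rises above its zero-frequency value. For $N$ states it was recently shown to be at most $\cos^2(\pi/N)$. This bound is sharp for $N=3,4$, and larger networks were left open. Here we prove that it is not sharp for any $N\ge5$, and we find the true limit for large networks. The maximal efficiency is $1-C_*/N^2+O(N^{-5/2})$, where $C_*\approx17.80$ is an explicit elliptic constant. The earlier bound corresponds to $\pi^2\approx9.87$, and the uniform ring to $2\pi^2\approx19.74$. The limit is reached by one-way rings whose dwell times follow a Jacobi elliptic function. We also raise the exponent in the known efficiency–dissipation tradeoff from $1$ to the optimal value $3/2$.

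***Introduction.***—Circadian clocks, signaling pathways and synthetic gene circuits keep time with few molecules, so their rhythms are noisy [1,2]. Such systems are usually modeled as Markov networks, and a rhythm is recognized by a spectral peak at nonzero frequency. No such peak exists under detailed balance [3]. A pronounced peak therefore uses two resources: states and free energy.

Most known limits concern eigenvalues or cross-correlations. The number of states and the cycle affinities restrict the coherence of a relaxation mode [4–6], as well as the number of coherent modes [7]. Entropy production restricts the asymmetry of cross-correlations [8,9] and the shape of the power spectrum [10].

The relative height of the peak is measured by the oscillation efficiency [11]. Jia [12] proved that its supremum $\eta_N^*$ over $N$-state networks satisfies
$$
\Big(2\cos\frac{\pi}{N}-1\Big)^2\le\eta_N^*\le\cos^2\frac{\pi}{N}. \tag{1}
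$$
The lower value belongs to the uniform one-way ring. The upper bound is sharp for $N=3,4$, and Ref. [12] left open whether it is sharp for $N\ge5$. It has since been applied to rhythm transmission in gene expression [13]. For large $N$, Eq. (1) fixes the highest possible peak only up to a factor of two.

In this study, we remove this factor by finding the exact large-$N$ law over all network topologies. We also answer the sharpness question in the negative for every $N\ge5$, and we derive a dissipation bound with the optimal exponent.

***Model and oscillation efficiency.***—Let $X_t$ be a stationary, irreducible Markov chain on $N\ge3$ states, with generator $Q=(q_{ij})$, stationary distribution $p$, and flows $w_{ij}=p_iq_{ij}$. Let $f\ne0$ be a real observable with zero mean. Its power spectrum is $G_f(\omega)=\int_{\mathbb R}\mathbb E[f(X_0)f(X_t)]e^{-\mathrm i\omega t}dt$. The peak ratio and the oscillation efficiency are
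$$
R_f=\max_{\omega\ge0}\frac{G_f(\omega)}{G_f(0)},\qquad \eta_f=1-\frac1{R_f},
$$
and $\eta_N^*=\sup_{Q,f}\eta_f$.

Put $A=-Q$ and $\langle g,h\rangle=\sum_ip_i\bar g_ih_i$. The Dirichlet form is
$$
\mathcal E(h)=\operatorname{Re}\langle h,Ah\rangle=\frac12\sum_{i\ne j}w_{ij}|h_j-h_i|^2 .
$$
Taking inverses on zero-mean functions, we define
$$
u=a+\mathrm ib=(A+\mathrm i\omega)^{-1}f,\qquad v=A^{-1}f,
$$
where $a$, $b$ and $v$ are real. The autocorrelation of $f$ is $\langle f,e^{-|t|A}f\rangle$, so $G_f(\omega)=2\operatorname{Re}\langle f,u\rangle$ [2]. Substituting $f=(A+\mathrm i\omega)u=Av$ gives
$$
G_f(\omega)=2\mathcal E(u)=2\langle a,Av\rangle,\qquad G_f(0)=2\mathcal E(v), \tag{2}
$$
$$
Q(u-v)=\mathrm i\omega u. \tag{3}
$$
Throughout, $c$ denotes an absolute constant whose value may change from line to line.

***Asymptotically sharp dynamical bound.***—Let $K(k)$ and $E(k)$ be the complete elliptic integrals of modulus $k$, and define
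$$
C_*=16\max_{0\le k\le1}k^2E(k)^2\approx17.80 .
$$
The derivative $(kE)'=2E-K$ decreases from $\pi/2$ to $-\infty$, so the maximum lies at the unique root of $K=2E$. This is the classical modulus of Euler's figure-eight elastica [14], with $k\approx0.9089$ and $K\approx2.3210$. From now on, $k$, $K$ and $E$ take these values. Our main result is
$$
\boxed{\;\eta_N^*=1-\frac{C_*}{N^2}+O(N^{-5/2}).\;} \tag{4}
$$

We first prove the upper bound on $\eta_N^*$. Let $\omega$ be the peak frequency, and give each state the phase $\phi_i=\arg u_i$, chosen arbitrarily if $u_i=0$. Label the states so that $0\le\phi_1\le\dots\le\phi_N<2\pi$, and extend the labels to all integers by $\phi_{n+N}=\phi_n+2\pi$. Set
$$
d_n=\phi_{n+1}-\phi_n,\qquad \Gamma=\sum_{n=1}^Nd_n^2,\qquad W=\sum_{n=1}^N\cos^2\phi_n .
$$
We show that every network and every observable satisfy
$$
\sqrt{R_f}\le2\sqrt{W/\Gamma}+c\sqrt N, \tag{5}
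$$
$$
2\sqrt{W/\Gamma}\le N/\sqrt{C_*}+2. \tag{6}
$$
Together, these give $R_f\le N^2/C_*+cN^{3/2}$, which is the upper bound in Eq. (4).

Eq. (5) reduces an arbitrary network to $N$ points on a circle. Placing states in the complex plane goes back to Dmitriev and Dynkin [4], who used an eigenvector. Bounding a quadratic variation by the gaps between ordered states follows Aldous and Shepp [15]. We also use the martingale associated with a resolvent [16] and loop erasure [17].

To prove Eq. (5), we may assume $R_f>N$. Then $\omega>0$, and we rescale time so that $\omega=1$. Write $G=G_f(1)$ and $G_0=G_f(0)$, so that $NG_0<G$.

We follow the stationary trajectory over two periods, $0\le t\le4\pi$. Write $u(t)=u_{X_t}$ and $\Delta u(t)=u(t)-u(t-)$, and likewise for $a$ and $v$. Let $s(t)=\sin(t/4)$ on $[0,4\pi]$ and $s=0$ elsewhere. The window $\chi=s^2$ obeys
$$
\sum_{l\in\mathbb Z}\chi(t+2\pi l)=1,\qquad\int\chi\,dt=2\pi. \tag{7}
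$$
Summing over the jump times in $[0,4\pi]$, define
$$
U=\sum_t\chi|\Delta u|^2,\qquad V=\sum_t\chi(\Delta v)^2,\qquad Y=\Big[N\sum_t(\Delta v)^2\Big]^{1/2}.
$$
Jumps from $i$ to $j$ occur at mean rate $w_{ij}$. Hence Eq. (2) gives
$$
\mathbb EU=2\pi G,\qquad\mathbb EV=2\pi G_0,\qquad\mathbb EY^2=4\pi NG_0, \tag{8}
$$
$$
\mathbb E\sum_t\chi(t)\,a(t-)\,\Delta v(t)=-\pi G. \tag{9}
$$

Suppose the trajectory visits at most $\nu$ states during a time interval $\mathcal I$. Any two of them are then joined by a self-avoiding path made of fewer than $\nu$ of the jumps inside $\mathcal I$. By the Cauchy–Schwarz inequality,
$$
|v(t)-v(t')|^2\le\nu\sum_{\text{jumps in }\mathcal I}(\Delta v)^2,\qquad t,t'\in\mathcal I. \tag{10}
$$
In particular, $y(t)=v(t)-v(0)$ satisfies $|y(t)|\le Y$.

Next we compare $u(t)$ with a rigid rotation. Write $u(0)=\rho e^{\mathrm i\theta}$ with $\rho\ge0$, and put
$$
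z(t)=u(t)-\rho e^{\mathrm i(\theta+t)},\qquad Z=\sup_{0\le t\le4\pi}|z(t)| .
$$
By Eq. (3) and Dynkin's formula,
$$
z(t)=y(t)+M(t)+\mathrm i\int_0^tz(t')\,dt', \tag{11}
$$
where $M$ is a martingale with $M(0)=0$ and
$$
\mathbb E|M(4\pi)|^2=\mathbb E\sum_t|\Delta u-\Delta v|^2\le16\pi G .
$$
Gronwall's inequality gives $Z\le c\,(Y+\sup|M|)$. Doob's inequality and $NG_0<G$ then yield
$$
\mathbb EZ^2\le cG. \tag{12}
$$

We now show that $z$ contributes little to Eq. (9). The product rule and Eq. (11) give
$$
z(t-)\,dv=d\big(zy-\tfrac12y^2\big)-y(t-)\,dM-\mathrm izy\,dt-\Delta u\,\Delta v+\tfrac12(\Delta v)^2 .
$$
Multiply by $\chi$ and integrate over $[0,4\pi]$. The first term on the right can be integrated by parts, with no boundary terms. The martingale term has a bounded predictable integrand, so its mean is zero. Therefore
$$
\Big|\mathbb E\sum_t\chi\,z(t-)\Delta v\Big|
\le c\,\mathbb E\Big[ZY+Y^2+\sum_t|\Delta u\,\Delta v|\Big]
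\le c\sqrt{NGG_0},
$$
where we used the Cauchy–Schwarz inequality, Eqs. (8) and (12), and $NG_0<G$. Since $a(t-)=\rho\cos(\theta+t)+\operatorname{Re}z(t-)$, Eq. (9) implies
$$
\pi G\le\mathbb E\big[\rho|I|\big]+c\sqrt{NGG_0},\qquad
I=\sum_t\chi(t)\cos(\theta+t)\,\Delta v(t). \tag{13}
$$

In the End Matter we prove two inequalities that hold on almost every trajectory:
$$
\rho|I|\le\rho\sqrt{WV}+cZY,\qquad\rho\le\sqrt{U/\Gamma}+3Z. \tag{14}
$$
The first reflects that, once short loops are erased, each state is used at most once per turn. The second reflects that each turn must cross every gap $d_n$.

The second inequality gives $(\mathbb E\rho^2)^{1/2}\le\sqrt{2\pi G/\Gamma}+c\sqrt G$. Insert the first into Eq. (13), and apply the Cauchy–Schwarz inequality and $W\le N$. This yields
$$
\pi G\le2\pi\sqrt{W/\Gamma}\,\sqrt{GG_0}+c\sqrt{NGG_0}.
$$
Dividing by $\pi\sqrt{GG_0}$ proves Eq. (5).

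To prove Eq. (6), let $\phi$ be a Lipschitz function on $[0,1]$ with $\phi(1)=\phi(0)+2\pi$. Then $\int_0^1\phi'\sqrt{1-k^2\cos^2\phi}\,dx=4E$, and expanding the square shows that
$$
\int_0^1\phi'^2dx-4C_*\int_0^1\cos^2\phi\,dx
=\int_0^1\Big(\phi'-8E\sqrt{1-k^2\cos^2\phi}\Big)^2dx\ge0. \tag{15}
$$
Take $\phi$ to be the linear interpolation of $\phi_1,\dots,\phi_{N+1}$ on $N$ equal cells. Then $\int\phi'^2dx=N\Gamma$, and $|\cos\phi-\cos\phi_n|\le d_n$ on the $n$th cell. The triangle inequality in $L^2$ gives
$$
\sqrt{W/N}\le\sqrt{N\Gamma/(4C_*)}+\sqrt{\Gamma/N},
$$
which is Eq. (6).

***Asymptotically optimal rings.***—Equality in Eq. (15) requires $\phi'=8E\sqrt{1-k^2\cos^2\phi}$. A solution advances by $2\pi$ over an interval of length $4K/(8E)$, which equals $1$ because $K=2E$. In terms of Jacobi functions, one solution is
$$
\phi(x)=\frac\pi2+\operatorname{am}(4Kx,k),\qquad\phi'(x)=4K\operatorname{dn}(4Kx,k). \tag{16}
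$$
Now set $\phi_j=\phi(j/N)$ and $d_j=\phi_{j+1}-\phi_j$, with $N$ large enough that all $d_j<\pi/2$. Consider the one-way ring and observable
$$
q_{j,j+1}=\cot d_j,\qquad f_j=g_j\cot d_j,\qquad g_j=\cos\phi_j-\frac1N\sum_{l=1}^N\cos\phi_l . \tag{17}
$$
In the End Matter we show that this ring has
$$
R_f\ge N^2/C_*-cN, \tag{18}
$$
which completes the proof of Eq. (4). Adding sufficiently small reverse rates changes $R_f$ arbitrarily little. Hence Eq. (4) also holds among networks with finite entropy production.

The optimal ring packs its states most densely where $\cos^2\phi$ is largest. This increases $W$, at the price of increasing the phase noise $\Gamma$. The uniform ring minimizes $\Gamma$ alone, and so it stays suboptimal even as $N\to\infty$.

***Strict inequality for five or more states.***—Eq. (4) shows that the upper bound in Eq. (1) is not sharp for large $N$. A separate argument in the End Matter covers all sizes:
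$$
1-\frac{N}{2\lfloor N^2/4\rfloor}\le\eta_N^*<\cos^2\frac\pi N\qquad(N\ge5). \tag{19}
$$
The strict inequality concerns the supremum, so it also excludes singular limits of the rates, such as those that saturate Eq. (1) for $N=3,4$. Saturation would force the flows onto a single ring with at most two slow states and at most two other states.

The lower bound extends the three- and four-state examples of Ref. [12]. It gives $\eta_5^*\ge7/12$ and $\eta_6^*\ge2/3$, whereas uniform rings reach only about $0.38$ and $0.54$.

***Thermodynamic bound with the optimal exponent.***—Suppose now that $q_{ij}>0$ exactly when $q_{ji}>0$. Let $J_{ij}=w_{ij}-w_{ji}$ and $\tau_{ij}=w_{ij}+w_{ji}$. The entropy production rate is $\sigma=\sum_{i<j}J_{ij}\ln(w_{ij}/w_{ji})$. Let $p_{\min}=\min_ip_i$, and let $\lambda_s$ be the spectral gap of $H=(A+A^*)/2$. Ref. [12] established
$$
\sigma\ge\frac{4p_{\min}}{1-2p_{\min}}\,\lambda_s\,\frac{\eta_f}{1-\eta_f}. \tag{20}
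$$
We find that the cost of high efficiency grows faster:
$$
\boxed{\;\sigma\ge\pi\,p_{\min}\,\lambda_s\Big(\frac{\eta_f}{1-\eta_f}\Big)^{3/2}.\;} \tag{21}
$$

The proof starts as in Ref. [12]. On zero-mean functions, $B=H^{-1/2}(A-H)H^{-1/2}$ is real and skew-adjoint. With $\beta=\|B\|$, we thus have $\|1+B\|^2=1+\beta^2$. Eq. (2) then gives $\mathcal E(u)^2\le(1+\beta^2)\mathcal E(a)\mathcal E(v)$. Since $\mathcal E(a)\le\mathcal E(u)$, it follows that
$$
\beta^2\ge\frac{\eta_f}{1-\eta_f}.
$$
Choose real zero-mean functions $x,x'$ with $\mathcal E(x)=\mathcal E(x')=1$ and $\langle x,(A-H)x'\rangle=\beta$. For $\psi=x+\mathrm ix'$, the definition of $\lambda_s$ gives
$$
\Lambda:=\sum_i|\psi_i|^2\le\frac{2}{p_{\min}\lambda_s}.
$$

Following Refs. [6,8], we interpret $\beta$ as a sum of areas. Orient each edge along its current, and decompose the current into simple directed cycles $\gamma$ with weights $J_\gamma>0$. Summing over the edges $i\to j$ of $\gamma$, define
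$$
S_\gamma=\frac12\sum\operatorname{Im}\big[\bar\psi_i(\psi_j-\psi_i)\big],\quad
e_\gamma=\sum\frac{\tau_{ij}}{J_{ij}}|\psi_j-\psi_i|^2,\quad
F_\gamma=\sum\ln\frac{w_{ij}}{w_{ji}} .
$$
These quantities satisfy
$$
\beta=-\sum_\gamma J_\gamma S_\gamma,\qquad\sum_\gamma J_\gamma e_\gamma\le2\mathcal E(\psi)=4,\qquad\sum_\gamma J_\gamma F_\gamma=\sigma .
$$

The number $S_\gamma$ is the signed area of a closed polygon, and we bound it in two ways. Since $\ln(w_{ij}/w_{ji})\ge2J_{ij}/\tau_{ij}$, the Cauchy–Schwarz inequality bounds the squared perimeter by $e_\gamma F_\gamma/2$. The isoperimetric inequality then gives $|S_\gamma|\le e_\gamma F_\gamma/(8\pi)$, as in Ref. [6]. Also, a simple cycle visits each state at most once and $\tau_{ij}\ge J_{ij}$, so $S_\gamma^2\le\Lambda e_\gamma/4$.

Multiplying the two bounds gives $|S_\gamma|^3\le\Lambda e_\gamma^2F_\gamma/(32\pi)$. By Hölder's inequality,
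$$
\beta^3\le\frac{\Lambda}{32\pi}\Big(\sum_\gamma J_\gamma e_\gamma\Big)^2\sum_\gamma J_\gamma F_\gamma\le\frac{\sigma}{\pi p_{\min}\lambda_s},
$$
which proves Eq. (21).

The exponent $3/2$ cannot be increased. Take a uniform ring with fixed forward and backward rates $k_+>k_->0$, and let $f_j=\cos(2\pi j/N)$. The autocorrelation is $\frac12e^{-\lambda_s|t|}\cos\Omega t$, with
$$
\lambda_s=(k_++k_-)\Big(1-\cos\frac{2\pi}N\Big),\qquad\Omega=(k_+-k_-)\sin\frac{2\pi}N .
$$
Hence $R_f\ge G_f(\Omega)/G_f(0)\ge(1+\Omega^2/\lambda_s^2)/2$, which grows as $N^2$. Meanwhile $\sigma=(k_+-k_-)\ln(k_+/k_-)$ and $p_{\min}=1/N$, so $\sigma/(p_{\min}\lambda_s)$ grows as $N^3$. Thus Eq. (21) fails for any larger exponent, whatever positive constant replaces $\pi$.

***Comparison with earlier bounds.***—For large $N$, the upper bound in Eq. (1) overestimates the highest peak ratio by the factor $C_*/\pi^2\approx1.80$. The elliptic ring exceeds the uniform ring by the factor $2\pi^2/C_*\approx1.11$. Read in reverse, Eq. (4) says that a large measured peak ratio requires
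$$
N\ge\big(\sqrt{C_*}-o(1)\big)\sqrt{R_f},\qquad\sqrt{C_*}\approx4.22 .
$$
This coefficient is optimal, whereas Eq. (1) gives $\pi$. The limit on rhythm transmission in Ref. [13] increases with the upstream efficiency, so Eqs. (4) and (19) tighten it as well.

To compare the dissipation bounds, note that Eq. (1) and $p_{\min}\le1/N$ imply $p_{\min}\sqrt{\eta_f/(1-\eta_f)}\le1/\pi$. The ratio of the right-hand sides of Eqs. (21) and (20) is therefore at least
$$
\frac\pi4\sqrt{\frac{\eta_f}{1-\eta_f}}-\frac12 .
$$
It exceeds $1$ whenever $\eta_f>36/(36+\pi^2)\approx0.785$, exceeds $7$ at $\eta_f=0.99$, and diverges as $\eta_f\to1$. Eq. (20) remains the stronger bound for weak oscillations. The estimates of Refs. [8–10] use other data, such as the range of the observable, and are complementary.

***Conclusions.***—We have determined the large-$N$ law for the maximal oscillation efficiency and constructed rings that reach it. The bound $\cos^2(\pi/N)$ is sharp for $N=3,4$ and for no larger $N$. In units of $p_{\min}\lambda_s$, the least entropy production needed for a peak ratio $R_f$ grows as $R_f^{3/2}$.

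The exact value of $\eta_N^*$ at a given $N\ge5$ remains open. We have not optimized the error term in Eq. (4), and the proof of Eq. (19) gives no numerical gap. The best prefactor in Eq. (21) is also unknown.

### References

[1] M. B. Elowitz and S. Leibler, Nature **403**, 335 (2000).

[2] A. Gupta and M. Khammash, Nat. Commun. **13**, 4305 (2022).

[3] H. Qian and M. Qian, Phys. Rev. Lett. **84**, 2271 (2000).

[4] N. Dmitriev and E. Dynkin, Izv. Akad. Nauk SSSR Ser. Mat. **10**, 167 (1946).

[5] A. C. Barato and U. Seifert, Phys. Rev. E **95**, 062409 (2017).

[6] N. Ohga, S. Ito, and A. Kolchinsky, Phys. Rev. Lett. **131**, 077101 (2023).

[7] M. Baumann and C. Linnhoff-Popien, arXiv:2611.10252.

[8] N. Shiraishi, Phys. Rev. E **108**, L042103 (2023).

[9] H. Ma, W. Zhang, and J. Gu, arXiv:2611.38858.

[10] A. Dechant, arXiv:2306.00417.

[11] C. Jia, H. Qian, and M. Q. Zhang, SIAM J. Appl. Math. **84**, 1204 (2024).

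[12] C. Jia, *Fundamental Bounds on the Oscillation Efficiency of Markov Networks*, arXiv:2610.23310.

[13] C. Jia, arXiv:2610.41109.

[14] P. A. Djondjorov, M. Ts. Hadzhilazova, I. M. Mladenov, and V. M. Vassilev, in *Geometry, Integrability and Quantization IX* (Softex, Sofia, 2008), p. 175.

[15] D. Aldous and L. Shepp, Stoch. Models **3**, 467 (1987).

[16] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986).

[17] G. F. Lawler, Duke Math. J. **47**, 655 (1980).

[18] C. Landim and T. Xu, ALEA Lat. Am. J. Probab. Math. Stat. **13**, 725 (2016).

[19] K. Fan, O. Taussky, and J. Todd, Monatsh. Math. **59**, 73 (1955).

## End Matter

***Proof of Eq. (14).***—Fix a right-continuous trajectory with finitely many jumps and no jump at $4\pi$. The function $h(t)=\chi(t)\cos(\theta+t)$ vanishes at $0$ and $4\pi$, and $|h'|\le2$. Hence
$$
I=-\int_0^{4\pi}h'v\,dt=-\int_0^{4\pi}h'y\,dt,\qquad|I|\le8\pi Y .
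$$
If $\rho\le2Z$, both inequalities in Eq. (14) follow at once.

Assume $\rho>2Z$, and put $\delta=\arcsin(Z/\rho)$. Then $\delta<\pi/6$ and $\rho\delta\le2Z$. The point $u(t)$ lies in the disk of radius $Z$ about $\rho e^{\mathrm i(\theta+t)}$. So there is a unique integer $n(t)\equiv X_t\pmod N$ with
$$
|\phi_{n(t)}-\theta-t|\le\delta. \tag{22}
$$
The lifted path $n(t)$ changes only when $X_t$ jumps. By Eq. (22), it takes at most $3N$ values, and all visits to a given value lie in a time interval of length $2\delta$.

*First inequality.* We erase the loops of $n(t)$. Starting from $t_0=0$, set
$$
n_j=n(t_j),\qquad t_{j+1}=\sup\{t\le4\pi:n(t)=n_j\},
$$
and stop when $t_{j+1}=4\pi$. The values $n_j$ are distinct, and the interval $\mathcal I_j=[t_j,t_{j+1})$ has length $\ell_j\le2\delta$.

Let $\tilde v(t)=v(t_j)$ on $\mathcal I_j$. Since $n(t_j-)=n_{j-1}$, the jump of $\tilde v$ at $t_j$ equals $\Delta v(t_j)$. Thus
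$$
I=\sum_{j\ge1}h(t_j)\Delta v(t_j)-\int_0^{4\pi}h'(v-\tilde v)\,dt. \tag{23}
$$

To bound the integral, let $\nu_j$ be the number of values of $n(t)$ on $\mathcal I_j$. The intervals in which a given value occurs have total length at most $6\delta$. Hence $\sum_j\ell_j\nu_j\le18N\delta$, and so $\sum_j\ell_j^2\nu_j\le36N\delta^2$. By Eq. (10) and the Cauchy–Schwarz inequality,
$$
\int_0^{4\pi}|v-\tilde v|\,dt\le\sum_j\ell_j\Big[\nu_j\sum_{\text{jumps in }\mathcal I_j}(\Delta v)^2\Big]^{1/2}\le6\delta Y .
$$

To bound the sum, put $\zeta(t)=s(t)\cos(\theta+t)$, so that $h=s\zeta$. The sum in Eq. (23) is then at most $[V\sum_j\zeta(t_j)^2]^{1/2}$ in absolute value. The function $\zeta$ is $2$-Lipschitz on $\mathbb R$, and Eq. (7) gives
$$
\sum_{n\in\mathbb Z}\zeta(\phi_n-\theta)^2=W .
$$
The $n_j$ are distinct, and $t_j$ lies within $\delta$ of $\phi_{n_j}-\theta$. Minkowski's inequality therefore gives $[\sum_j\zeta(t_j)^2]^{1/2}\le\sqrt W+2\delta\sqrt{3N}$.

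Since $NV\le Y^2$, we obtain $|I|\le\sqrt{WV}+c\delta Y$. Multiplying by $\rho$ and using $\rho\delta\le2Z$ proves the first inequality.

*Second inequality.* At a jump, both $u(t-)$ and $u(t)$ lie in the disk of radius $Z$ about $\rho e^{\mathrm i(\theta+t)}$. On this disk the argument has Lipschitz constant at most $1/(\rho-Z)$. Hence, at any jump that increases $n(t)$,
$$
|\Delta u|^2\ge(\rho-Z)^2\big(\phi_{n(t)}-\phi_{n(t-)}\big)^2\ge(\rho-Z)^2\sum_{n(t-)\le n<n(t)}d_n^2. \tag{24}
$$

Put $s_n=\max\{s(\phi_n-\theta)-\delta/4,\,0\}$, and note that $s$ is $\frac14$-Lipschitz. If $s_n>0$, then $\delta<\phi_n-\theta<4\pi-\delta$, so Eq. (22) gives $n(0)<n<n(4\pi)$. Some jump therefore satisfies $n(t-)\le n<n(t)$. At that jump $|\phi_n-\theta-t|\le\delta$, and so $s(t)\ge s_n$. Summing Eq. (24) with weights $\chi=s^2$ gives
$$
U\ge(\rho-Z)^2\sum_{n\in\mathbb Z}s_n^2d_n^2 .
$$
By Eq. (7), $\sum_ns(\phi_n-\theta)^2d_n^2=\Gamma$, and at most two indices in each residue class contribute. Minkowski's inequality now yields
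$$
\sqrt{U/\Gamma}\ge(\rho-Z)\big(1-\sqrt2\,\delta/4\big)\ge\rho-Z-\rho\delta\ge\rho-3Z,
$$
as claimed.

***Efficiency of the one-way rings.***—Consider a one-way ring with rates $q_j=q_{j,j+1}$. Its stationary distribution is $p_j=J/q_j$, where $J$ is the current. If $\sum_jg_j=0$, the observable $f_j=q_jg_j$ has zero mean, and
$$
v_j-v_{j+1}=g_j,\qquad u_j=\frac{g_j+u_{j+1}}{1+\mathrm i/q_j}\quad(\omega=1).
$$
Eq. (2) then gives
$$
R_f\ge\frac{G_f(1)}{G_f(0)}=\frac{2\operatorname{Re}\sum_jg_ju_j}{\sum_jg_j^2}. \tag{25}
$$

For the ring in Eq. (17), we have $(1+\mathrm i/q_j)^{-1}=e^{-\mathrm id_j}\cos d_j$, with $d_j=O(1/N)$ and $\sum_jd_j=2\pi$. Let $P=\prod_{j=1}^N\cos d_j$. Iterating the recursion once around the ring gives
$$
(1-P)u_j=\sum_{l=j}^{j+N-1}g_l\,e^{\mathrm i(\phi_j-\phi_{l+1})}\prod_{m=j}^l\cos d_m
=e^{\mathrm i\phi_j}\sum_{l=1}^Ng_le^{-\mathrm i\phi_l}+O(1),
$$
because each partial product is $1+O(1/N)$. Since $\sum_lg_l\cos\phi_l=\sum_lg_l^2$, it follows that
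$$
(1-P)\operatorname{Re}\sum_jg_ju_j\ge\Big(\sum_jg_j^2\Big)^2-cN .
$$
The function in Eq. (16) is smooth and obeys $\phi(x+\frac12)=\phi(x)+\pi$, so $\int_0^1\cos\phi\,dx=0$. Riemann sums give
$$
\sum_jg_j^2=N\int_0^1\cos^2\phi\,dx+O(1),\qquad1-P=\frac1{2N}\int_0^1\phi'^2dx+O(N^{-2}).
$$
Substituting into Eq. (25) and using equality in Eq. (15) proves Eq. (18).

For the lower bound in Eq. (19), write $N=m+n$ with $m=\lfloor N/2\rfloor$. Let the states $0$ and $m$ have exit rate $\varepsilon$, and all other states exit rate $1/\varepsilon$. Choose
$$
g_j=n\ \ (0<j<m),\qquad g_j=-m\ \ (m<j<N),\qquad g_0=g_m=\frac{n-m}2 .
$$
Then $\sum_jg_j=0$ and $\sum_jg_j^2=N(2mn-N)/2$. As $\varepsilon\to0$, the recursion gives $u_0,u_m\to0$. On the first arc $u_j\to n(m-j)$, and on the second $u_j\to-m(N-j)$. Hence $2\sum_jg_ju_j\to mn(2mn-N)$, and the ratio in Eq. (25) tends to $2mn/N=2\lfloor N^2/4\rfloor/N$.

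***Proof of the strict inequality in Eq. (19).***—Let $\mu=\sin^2(\pi/N)$. As in Refs. [12,18], decompose the flows $w_{ij}$ into simple directed cycles $\gamma$ with weights $\alpha_\gamma\ge0$. On a given cycle, index the states consecutively, and let $\xi$ be $a$ minus its arithmetic mean over the cycle. Put $\mathcal E_\gamma(h)=\frac12\sum_j|h_{j+1}-h_j|^2$ and
$$
D_\gamma=\frac1{2\mu}\sum_j(v_{j+1}-v_j+2\mu\xi_j)^2+\Big[\mathcal E_\gamma(\xi)-2\mu\sum_j\xi_j^2\Big]+\mathcal E_\gamma(b).
$$
Expanding the square gives $D_\gamma=\mathcal E_\gamma(v)/\mu+\mathcal E_\gamma(u)-2\sum_ja_j(v_j-v_{j+1})$. By Eq. (2),
$$
\sum_\gamma\alpha_\gamma D_\gamma=\mathcal E(v)/\mu-\mathcal E(u). \tag{26}
$$

On a cycle of length $\ell$, the discrete Wirtinger inequality [19] states that $\mathcal E_\gamma(\xi)\ge2\sin^2(\pi/\ell)\sum_j\xi_j^2$, with equality only for first harmonics. Thus $D_\gamma\ge0$, which recovers the bound $R_f\le1/\mu$ of Eq. (1).

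Suppose that $D_\gamma=0$ and that $(u,v)$ is not constant on $\gamma$. Then $\xi\ne0$, the cycle has length $N$, $b$ is constant, and
$$
\xi_j=r\cos\vartheta_j,\qquad\vartheta_j=\vartheta_0+\frac{2\pi j}N,\qquad v_{j+1}-v_j=-2\mu\xi_j, \tag{27}
$$
with $r>0$. Because $\xi_{j+1}-2\xi_j+\xi_{j-1}=-4\mu\xi_j$, the deviation of $v_j$ from its arithmetic mean is $(\xi_j-\xi_{j-1})/2$. The centered values of $a$ and $v$ at a state therefore determine $(\xi_{j-1},\xi_j)$, and hence $\vartheta_j$ modulo $2\pi$. So these values distinguish all $N$ states and fix their cyclic order. It follows that $D_{\gamma'}>0$ for every other simple cycle $\gamma'$.

Now suppose that $R_f\to1/\mu$ along a sequence of networks and observables, with $\omega>0$ the peak frequency. Put $T_\gamma=\mathcal E_\gamma(u)+\mathcal E_\gamma(v)$. Eq. (26) gives
$$
\frac{\sum_\gamma\alpha_\gamma D_\gamma}{\sum_\gamma\alpha_\gamma T_\gamma}\to0 .
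$$
There are finitely many simple cycles. Along a subsequence, one fixed cycle $\gamma_0$ therefore has $T_{\gamma_0}>0$ and $D_{\gamma_0}/T_{\gamma_0}\to0$. Rescale time and $f$ so that $\sum_\gamma\alpha_\gamma=1$ and $T_{\gamma_0}=1$. Along a further subsequence, the increments of $u$ and $v$ on $\gamma_0$ converge.

In the limit $D_{\gamma_0}=0$ and $T_{\gamma_0}=1$. Hence $\gamma_0$ contains all $N$ states, all differences $u_i-u_j$ and $v_i-v_j$ converge, and their limits obey Eq. (27). In particular $b_i-b_j\to0$. Every $T_\gamma$ is now bounded, so $\sum_\gamma\alpha_\gamma D_\gamma\to0$. Since $D_\gamma$ has a positive limit for each $\gamma\ne\gamma_0$, we conclude that $\alpha_{\gamma_0}\to1$.

Multiplying Eq. (3) by $p_j$ and passing to the limit gives
$$
\mathrm i\omega p_ju_j\to\xi_{j+1}-\xi_j+2\mu\xi_j=-r\sin\frac{2\pi}N\,\sin\vartheta_j .
$$
Its imaginary and real parts read
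$$
\omega p_ja_j\to0,\qquad\omega p_jb_j\to r\sin\frac{2\pi}N\,\sin\vartheta_j. \tag{28}
$$
The numbers $\sin\vartheta_j$ take both signs, and $\omega p_j>0$. So $b$ eventually takes both signs. Its differences tend to zero, and hence $b_j\to0$ for every $j$.

At each state with $\sin\vartheta_j\ne0$, Eq. (28) now forces $\omega p_j\to\infty$, and then $a_j\to0$. All these states must therefore share one value of $\cos\vartheta_j$. There are at least $N-2$ of them, but at most two distinct angles on the circle have the same cosine. Thus $N\le4$, which proves $\eta_N^*<\cos^2(\pi/N)$ for every $N\ge5$.
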